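\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\ot}{\otimes}
\newcommand{\1}{\mathbf{1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\Pj}{\mathscr{P}}
\newcommand{\Oc}{\mathscr{O}}
\newcommand{\Lc}{\mathbb{L}}
\newcommand{\HH}{\mathbf{H}}
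\newcommand{\Hc}{\mathcal{H}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\B}{\mathfrak{B}}

\title[]{Log-modular categories from distinguished nilpotent orbits and the quantum Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A distinguished nilpotent element $e$ in a simple Lie algebra, together with a root of unity, determines a finite ribbon tensor category $\C_e$ which is built from quantum group tilting modules. We show that the M\"uger center of $\C_e$ is generated by the quantum Frobenius, and is the representation category of the component group $A(e)$ of the centralizer of $e$. De-equivariantization then produces a log-modular tensor category for every distinguished orbit, in every Dynkin type. We also identify the cohomology ring of $\C_e$ with the $A(e)$-invariant functions on the Slodowy variety at $e$.
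\end{abstract}

\maketitle

\section{Introduction}

We determine the M\"uger centers of the ``non-semisimple Verlinde categories'' attached to distinguished nilpotent orbits. The problem is easiest to see in type $G_2$, where there are two such orbits.

The regular orbit gives the usual semisimple quotient of the category of tilting modules \cite{AP}, which is modular. The subregular orbit gives a non-semisimple category. Ostrik and Utiralova analyzed it at a root of unity of order $7$. They found that its M\"uger center is $\rep S_3$, and that the de-equivariantization along this center is a modular category which is not Witt equivalent to any semisimple one \cite[Theorems 1.3 and 1.5]{OU}. The group $S_3$ is the component group of the centralizer of a subregular element.

The underlying construction applies to any distinguished nilpotent element $e$, and produces a finite ribbon category $\C_e$. To obtain modular categories from it one needs to know the M\"uger center of $\C_e$. We use the following terminology, as in \cite{N}.

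\begin{definition}
A braided tensor category is non-degenerate if its M\"uger center is trivial. It is log-modular if it is finite, ribbon, and non-degenerate.
\end{definition}

Let $G$ be a simple complex group of adjoint type, with Lie algebra $\g$ and nilpotent cone $\N$. Let $q$ be a root of unity of odd order $l$. We assume throughout that $l$ exceeds the Coxeter number, is prime to the determinant of the Cartan matrix, and is prime to $3$ in type $G_2$.

\begin{theorem}[\ref{thm:main}]
For any distinguished $e\in\N$, the M\"uger center of $\C_e$ is $\rep A(e)$, and the de-equivariantization $(\C_e)_{A(e)}$ is log-modular. It is non-semisimple whenever $e$ is not regular.
\end{theorem}

Our second result describes the geometry of $\C_e$. Let $S_e$ be the Slodowy slice at $e$.

\begin{theorem}[\ref{thm:coh}]
There is an isomorphism of graded algebras
\[
\Ext^\ast_{\C_e}(\1,\1)\cong\CC[S_e\cap\N]^{A(e)},
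\]
where the right hand side has the Kazhdan grading.
\end{theorem}

For example, the orbits $G_2(a_1)$, $F_4(a_3)$ and $E_8(a_7)$ give M\"uger centers $\rep S_3$, $\rep S_4$ and $\rep S_5$, at every allowed $l$. The subregular orbits in types $D$ and $E$ have trivial $A(e)$. In these cases $\C_e$ is itself log-modular, and its cohomology ring is the coordinate ring of the Kleinian singularity of the same type.

\subsection{The role of the quantum Frobenius}

In \cite{N}, Negron identifies the M\"uger center of $\rep G_q$ with the image of the quantum Frobenius, and recovers the small quantum group as a non-degenerate de-equivariantization along this image. We transport that construction to $\C_e$.

The highest weight argument of \cite{N} is not available for $\C_e$. There is only a monoidal functor $\HH$ from complexes of $G_q$-representations to graded objects in $\C_e$, and the simple objects of $\C_e$ are not given to us. We therefore work with coends. Faithful flatness of the quantum Frobenius gives a Koszul resolution of the coend of the small quantum group by copies of the coend of $\rep G_q$. After applying $\HH$ to this resolution, we find that the small coend is generated by the coend of $(\C_e)_{A(e)}$ and classes of nonzero degree. Non-degeneracy of the small quantum group then passes to $(\C_e)_{A(e)}$.

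\subsection{Relations with earlier work}

The categories $\C_e$ come from the abelian envelopes of \cite{BEO,CEO}, applied to the tensor ideals of \cite{Os}. The regular case of both theorems is classical. The closest non-semisimple result which we know is the example of \cite{OU} recalled above. We claim no novelty for that example, nor for the expectation that $A(e)$ and the Slodowy variety govern the general case.

The faithful flatness which we use goes back to Arkhipov and Gaitsgory \cite{AG}. Our identification of $A(e)$ rests on Bezrukavnikov's calculation of the cohomology of tilting modules \cite{Be}. The module $D$ of Section \ref{sect:slice} plays the role of the Duflo involution of a cell, as in \cite{CEO}. The use of tilting complexes modulo a tensor ideal is familiar from \cite{Gr}, Lemma \ref{lem:regular} is a variant of a freeness theorem of Milnor and Moore \cite{MM}, and Lemma \ref{lem:terms} is close in spirit to \cite{BKN}.

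We do not treat non-distinguished orbits, and we do not determine the Witt classes of our categories.

\section{Preliminaries}

We work over $\CC$, and follow \cite{EGNO} for tensor categories.

\subsection{Coends}

A braided tensor category $\D$ has a coend
\[
\Lc_\D=\int^{X\in\D}X^\ast\ot X\ \in\ \Ind\D.
\]
It carries a universal coaction $X\to X\ot\Lc_\D$, which identifies $\Hom(\Lc_\D,U)$ with the natural transformations $id\to id\ot U$. The coend is a Hopf algebra with a Hopf pairing $\omega$ \cite{Ly}. The comultiplication is read off from the iterated coaction, the multiplication from the coaction on tensor products, and $\omega$ from the double braiding.

\begin{theorem}[\cite{Sh}]\label{thm:shimizu}
A finite braided tensor category $\D$ is non-degenerate if and only if the pairing $\omega$ on $\Lc_\D$ is non-degenerate.
\end{theorem}

\subsection{De-equivariantization}

Let $\Pi$ be an algebraic group and let $\rep\Pi\to\D$ be a braided embedding with M\"uger central image. The de-equivariantization $\D_\Pi$ consists of the finitely presented $\Oc(\Pi)$-modules in $\Ind\D$. We call the embedding \emph{good} if $\D_\Pi$ is a finite tensor category. This is automatic when $\D$ and $\Pi$ are finite.

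The free module functor $dE:\D\to\D_\Pi$ is then an exact, faithful, braided tensor functor. Every object of $\D_\Pi$ is a quotient of some $dE(X)$ and, by duality, a subobject of one.

\begin{theorem}[{\cite[\S\S 5, 6, 8, 9]{N}}]\label{thm:negron}
\begin{enumerate}
\item For a good embedding, $\D_\Pi$ is non-degenerate if and only if $\rep\Pi$ is the entire M\"uger center of $\D$.
\item The quantum Frobenius $\Fr:\rep G\to\rep G_q$ is a good embedding onto the M\"uger center. The de-equivariantization is the category of representations of the small quantum group $u=u_q(\g)$.
\end{enumerate}
\end{theorem}

\subsection{Tilting modules and supports}

Let $\T\subset\rep G_q$ be the ribbon category of tilting modules. We use the standard monoidal equivalence
\[
\K:=D^b(\rep G_q)\simeq K^b(\T).
\]
For $X$ in $\K$ put $\Hc(X)=\Ext^\ast_u(\1,X)$. By \cite{GK} we have $\Hc(\1)=\CC[\N]$, with linear functions in degree $2$, and $\Hc(X)$ is a finitely generated, graded, $G$-equivariant $\CC[\N]$-module. Furthermore
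\[
\Hc(\Fr V\ot X)=V\ot\Hc(X),\qquad \Hom_\K(\1,X[i])=\Hc^i(X)^G.
\]

A homogeneous class in $\Ext^\ast_u(X,Y)$ \emph{vanishes at} $e\in\N$ if it is killed by a function which is nonzero at $e$. The support $\supp X$ is the set of points at which $id_X$ does not vanish. It contains the support of $\Hc(X\ot Y)$, and contains $\supp(X\ot Y)$, for every $Y$.

Bezrukavnikov shows that the nonzero modules $\Hc(T)$, for indecomposable tilting $T$, are the total cohomologies of the irreducible perverse coherent sheaves on $\N$, each occurring once. We need the following consequences of his results.

\begin{theorem}[\cite{Be}]\label{thm:bez}
The supports of the indecomposable tilting modules are exactly the closures of the nilpotent orbits. If such a module $T$ has support $\overline{O}$, then near $O$ the sheaf $\Hc(T)$ is either zero or an irreducible equivariant vector bundle on $O$. For each $O$ the trivial bundle arises from at most one $T$.
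\end{theorem}

\subsection{The categories $\C_e$}

For $e\in\N$ with orbit $O$, let $\Pj_e\subset\T$ consist of the sums of indecomposables $T$ with either $e\notin\supp T$ or $\supp T=\overline{O}$. This is a thick tensor ideal.

Recall that $e$ is \emph{distinguished} if its centralizer contains no nontrivial torus. In this case the centralizer of an $\mathfrak{sl}_2$-triple through $e$ is finite, and is identified with $A(e)$. Also, the cocharacter of the triple has only even weights on $\g$ \cite{CM}.

\begin{theorem}[\cite{BEO,CEO,OU}]\label{thm:exist}
For distinguished $e$ there is a finite ribbon tensor category $\C_e$, and a linear ribbon functor $F:\T\to\C_e$, with the following properties.
\begin{enumerate}
\item $FT=0$ if and only if $e\notin\supp T$.
\item $F$ is full on $\Pj_e$, and the essential image of $\Pj_e$ is the category of projectives in $\C_e$.
\end{enumerate}
\end{theorem}

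The category $\C_e$ is the abelian envelope of $\T/\ker F$. We use nothing about it beyond (1) and (2).

\section{The coend of a de-equivariantization}

Consider a good embedding $\rep\Pi\to\D$. The coend $Z$ of $\rep\Pi$ is $\Oc(\Pi)$ with the conjugation action, and it maps to the center of $\Lc_\D$. Write $Z^+$ for its augmentation ideal.

\begin{proposition}\label{prop:fiber}
We have $\Tor^Z_i(\CC,\Lc_\D)=0$ for $i>0$, and
\[
dE(\Lc_\D/Z^+\Lc_\D)\cong\Lc_{\D_\Pi}
\]
as Hopf algebras with pairings.
\end{proposition}

\begin{proof}
We may check all claims after applying $dE$, which turns $Z$ into the ordinary algebra $\Oc(\Pi)$. Let $U$ be the forgetful right adjoint to $dE$, and put $\psi=dE\circ U$. This is an exact functor from $\D_\Pi$ to $\Oc(\Pi)$-modules in $\Ind\D_\Pi$.

For $Y=dE(X)$ the module $\psi(Y)=\Oc(\Pi)\ot Y$ is free, and the counit $\psi(Y)\to Y$ identifies $Y$ with its fiber at the identity. An arbitrary $Y$ has resolutions on both sides by such objects, and $\Oc(\Pi)$ has finite global dimension. Hence
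\begin{equation}\label{eq:psi}
\CC\ot^{\rm L}_{\Oc(\Pi)}\psi(Y)\cong Y\quad\text{for all }Y.
\end{equation}

By adjunction, transformations $dE\to dE\ot W$ correspond to transformations $\psi\to id\ot W$. So
\[
dE(\Lc_\D)=\int^{X\in\D}dE(X)^\ast\ot dE(X)\cong\int^{Y\in\D_\Pi}Y^\ast\ot\psi(Y).
\]
This isomorphism is $\Oc(\Pi)$-linear, as one sees on the objects $Y=dE(X)$.

The last coend is obtained by applying the exact functor $Y\boxtimes Y'\mapsto Y^\ast\ot\psi(Y')$ to the canonical object $\int^YY\boxtimes Y$ of $\D_\Pi^{op}\boxtimes\D_\Pi$. That object has a finite filtration by objects $Y\boxtimes Y'$. So \eqref{eq:psi} shows that the derived fiber of $dE(\Lc_\D)$ is $\Lc_{\D_\Pi}$.

The resulting map $dE(\Lc_\D)\to\Lc_{\D_\Pi}$ matches the universal coactions on each $dE(X)$. It therefore respects the Hopf structures and pairings.
\end{proof}

We apply this to the quantum Frobenius. Write $\Lc$ for the coend of $\rep G_q$, and put $\bar\Lc=\Lc/Z^+\Lc$.

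\begin{corollary}\label{cor:koszul}
The Hopf algebra $\bar\Lc$ is a finite-dimensional $G_q$-representation, and its pairing is non-degenerate. There is a $G$-invariant function $f\in Z$, with $f(1)=1$, and a quasi-isomorphism of dg algebras
\[
K:=\Lc[f^{-1}]\ot\Lambda(\Fr\g^\ast)\overset{\sim}\longrightarrow\bar\Lc,
\]
where $K$ has a Koszul differential.
\end{corollary}

\begin{proof}
The first claim follows from Proposition \ref{prop:fiber} and Theorems \ref{thm:shimizu} and \ref{thm:negron}.

For the second, choose an equivariant section of $Z^+\to Z^+/(Z^+)^2=\g^\ast$. Its zero scheme in $G$ is the disjoint union of the reduced identity and a closed invariant subscheme. Take an invariant $f$ which vanishes on the latter and has $f(1)=1$. Then $Z[f^{-1}]\ot\Lambda(\g^\ast)$ resolves $\CC$, and we apply the Tor vanishing of Proposition \ref{prop:fiber}.
\end{proof}

\section{The quantum Frobenius and the M\"uger center of a tilting quotient}

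Let $\C$ be a finite braided tensor category and let $F:\T\to\C$ be a linear braided monoidal functor. For a bounded complex $X$ of tilting modules put
\[
\HH(X)=H^\ast(FX).
\]
Since the product on $\C$ is exact, $\HH$ is a braided monoidal cohomological functor from $\K$ to graded objects in $\C$, with the usual sign rule. We extend $\HH$ by filtered colimits to bounded complexes of arbitrary rational $G_q$-representations. The extension is again monoidal and cohomological.

\begin{definition}
We say $F$ \emph{presents} $\C$ if $F$ is full on a thick tensor ideal $\Pj\subset\T$ whose essential image is the category of projectives in $\C$. We say $F$ is \emph{even} if $\HH^i(\Fr V)=0$ for all odd $i$ and all $V$ in $\rep G$.
\end{definition}

Suppose that $F$ presents $\C$. The objects $\HH^i(\Fr V)$ centralize all projectives, and so are M\"uger central. Let $\E$ be the tensor subcategory which they generate.

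If $F$ is also even, then $\HH\circ\Fr$ is a surjective symmetric tensor functor $\rep G\to\E$. Its values are killed by exterior powers. By Deligne's theorem \cite{De} we have $\E=\rep\Gamma$ for a finite subgroup $\Gamma\subset G$, and $\HH\circ\Fr$ is restriction to $\Gamma$. This section is devoted to the following result.

\begin{theorem}\label{thm:center}
If $F$ presents $\C$ and is even, then $\E$ is the M\"uger center of $\C$.
\end{theorem}

\subsection{The image of the big coend}

\begin{lemma}\label{lem:H0}
Suppose that $F$ presents $\C$. Then $\HH(\Lc)$ lies in degrees $\leq0$, and $\HH^0(\Lc)\cong\Lc_\C$ as Hopf algebras with pairings. For $X$ in $\K$, the induced coaction of $\HH^0(\Lc)$ on $\HH^i(X)$ is the universal one.
\end{lemma}

\begin{proof}
Fix a finite saturated set $\pi$ of dominant weights. The representations whose composition factors have highest weights in $\pi$ are the modules over a quasi-hereditary algebra $A$. The corresponding part $\Lc_\pi$ of the coend is $A^\ast$.

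Put $T=\bigoplus_{\lambda\in\pi}T(\lambda)$ and $E=\End(T)$. By Ringel duality \cite{Ri}, the algebra $E$ has finite global dimension and $\operatorname{RHom}_E(T,T)=A$. Dually,
\[
T^\ast\ot^{\rm L}_ET=\Lc_\pi.
\]
So a finite projective bimodule resolution of $E$ gives a finite left resolution of $\Lc_\pi$ by sums of the tilting modules $T(\lambda)^\ast\ot T(\mu)$. Thus $\HH(\Lc_\pi)$ lies in degrees $\leq0$, and $\HH^0(\Lc_\pi)=FT^\ast\ot_EFT$. In the limit,
\[
\HH^0(\Lc)=\int^{T\in\T}FT^\ast\ot FT.
\]

Maps from this object to $U$ are natural transformations $\alpha:F\to F\ot U$. By fullness, $\alpha|_\Pj$ is a natural transformation on the projectives of $\C$, and so extends uniquely to some $\alpha':id_\C\to id_\C\ot U$.

Take $P$ in $\Pj$ with $FP\neq0$. For any tilting $T$, the evaluation $T\ot P^\ast\ot P\to T$ has source in $\Pj$ and becomes surjective under $F$. Hence $\alpha=\alpha'F$ on all of $\T$, and $\HH^0(\Lc)\cong\Lc_\C$. The Hopf structures and pairings agree, since both are read off from the coactions on the $FT$.

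Finally, represent $X$ by a tilting complex $X^\bullet$. The coaction on $X^\bullet$ is termwise, and it lifts to the above resolution of $\Lc_\pi$ for large $\pi$. After applying $F$ and projecting to $\HH^0(\Lc)$, we get the universal coaction on each $FX^j$. By naturality we get the universal coaction on cohomology.
\end{proof}

\subsection{A flatness lemma}

\begin{lemma}\label{lem:regular}
Let $\B$ be a Hopf algebra in the category of graded $\Ind$-objects of a braided tensor category, which lies in degrees $\leq0$. Let $R\subset\B$ be a central Hopf subalgebra. Suppose that $R$ is an ordinary finitely generated, connected, commutative Hopf algebra which lies in even degrees. Then $R^+$ is generated by a homogeneous sequence which is regular on both $R$ and $\B$.
\end{lemma}

\begin{proof}
Assume $R\neq\CC$, and take a nonzero $z\in R^+$ of maximal degree. This element is primitive. It is not nilpotent, since $R$ is reduced.

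We first make an observation. If $M$ and $N$ are bounded above graded $\CC[z]$-modules, and $z$ is injective on one of them, then $z\ot1+1\ot z$ is injective on $M\ot N$. To see this, filter by the degree in the other factor.

Let $J\subset\B$ be the $z$-power torsion. It is an ideal, and $z$ is injective on $\B/J$. By the observation, $\Delta(J)$ maps to zero in $(\B/J)\ot\B$. So $J$ is also a right coideal. If $J\neq0$, the counit axiom gives $\epsilon(J)\neq0$, and the antipode axiom then gives $1\in J$. This is impossible. Hence $z$ is injective on $\B$, and also on $R$.

Now let $J'\subset\B$ be the preimage of the torsion in $\B/R$. By the observation again, $\Delta(J')$ maps to zero in $(\B/R)\ot\B$. Applying the counit to the second factor gives $J'=R$. Therefore $R/zR\to\B/z\B$ is injective, and we conclude by induction on the Krull dimension of $R$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:center}}

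By Theorems \ref{thm:shimizu} and \ref{thm:negron}(1), it suffices to show that the pairing on $\Lc_{\C_\Gamma}$ is non-degenerate. We compose $\HH$ with $dE:\C\to\C_\Gamma$, and keep the notation $\HH$. Then $\HH\circ\Fr$ is a fiber functor for $\rep G$, and we identify it with the forgetful functor. In particular $\HH(Z)=\Oc(G)$, graded in even degrees. Put
\[
\B=\HH(\Lc),\qquad H=\HH(\bar\Lc).
\]
By Corollary \ref{cor:koszul}, $H$ is a graded Hopf algebra with a non-degenerate pairing of degree $0$. The Hopf map $\B\to H$ preserves pairings.

\emph{Step 1: the fiber of $\B$.} The image of $\Oc(G)$ in $\B$ is a central Hopf subalgebra $\Oc(G')$, for a closed subgroup $G'\subset G$. By Lemma \ref{lem:H0} it lies in degrees $\leq0$. Its degree $0$ part is spanned by the matrix coefficients of the objects $\HH^i(\Fr V)$, and so equals $\Oc(\Gamma)$.

Put $B=\B/\Oc(G')^+\B$. Then $B$ lies in degrees $\leq 0$, and Proposition \ref{prop:fiber} gives
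\[
B^0=dE(\Lc_\C)/\Oc(\Gamma)^+dE(\Lc_\C)=\Lc_{\C_\Gamma}.
\]

Dividing by $\Oc(\Gamma)^+$ amounts to multiplying by an idempotent, and it makes $\Oc(G')$ connected. So Lemma \ref{lem:regular} provides homogeneous local coordinates on $G'$ at the identity which are regular on $\B$. Lift them to $G$, and complete them to a system of local coordinates by homogeneous functions $y_1,\dots,y_r$ which vanish on $G'$. The $y_j$ act as zero on $\B$. Hence, as algebras,
\begin{equation}\label{eq:tor}
\Tor^{\Oc(G)}(\CC,\B)=B\ot\Lambda(y_1,\dots,y_r).
\end{equation}
The classes $y_j$ have homological degree $1$ and even internal degree. So their total degrees are odd.

\emph{Step 2: the Koszul spectral sequence.} Filter the dg algebra $K$ of Corollary \ref{cor:koszul} by the subcomplexes $K_{\leq p}$ of exterior degree at most $p$. This gives a spectral sequence which converges to $H$. Its first page is the Koszul complex $\B[f^{-1}]\ot\Lambda(\g^\ast)$, and its second page is \eqref{eq:tor}.

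The permanent cycles $C_p\subset E^1_p$ are the image of $\HH(K_{\leq p})$. We have $C_0=E^1_0$ and $C_1=\ker(d^1)$. Since $\HH$ is monoidal and $K_{\leq p}K_{\leq p'}\subset K_{\leq p+p'}$, we also have $C_pC_{p'}\subset C_{p+p'}$. But \eqref{eq:tor} is generated by its columns $0$ and $1$. So every class on the second page is represented by a permanent cycle, and the spectral sequence degenerates.

It follows that $B\to H$ is injective, and that $H$ is generated as an algebra by $B$ and components of odd degree. In particular, $H$ is generated by $B^0$ and components of nonzero degree.

\emph{Step 3: the pairing.} Since $B$ lies in degrees $\leq0$, we have $\Delta(B^0)\subset B^0\ot B^0$. The pairing has degree $0$. By the Hopf pairing identity, $B^0$ therefore pairs to zero with any product of homogeneous components in which some factor has nonzero degree.

So a subobject of $B^0$ which pairs to zero with $B^0$ pairs to zero with all of $H$. Such a subobject vanishes, as the pairing on $H$ is non-degenerate. Thus the pairing on $B^0=\Lc_{\C_\Gamma}$ is non-degenerate. \qed

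\section{Restriction to the Slodowy slice}\label{sect:slice}

We now show that the functor $F:\T\to\C_e$ is even, and that its group $\Gamma$ is $A(e)$.

\subsection{A cohomological functor on $\K$}

In this subsection $e\in\N$ is arbitrary, with orbit $O$. Fix an $\mathfrak{sl}_2$-triple through $e$, with cocharacter $\gamma_e$, centralizer $Q$, and Slodowy slice $S=S_e$. Define
\[
\Phi(X)=(\Hc(X)|_S)^Q.
\]
We give this space the Kazhdan grading, which is the cohomological degree plus the $\gamma_e$-weight. The algebra $\CC[S]$ is then connected, and its augmentation is evaluation at $e$.

The action map $G\times S\to\g$ is smooth. So restriction of equivariant sheaves to $S$ is exact, and $\Phi$ is a cohomological functor. For the same reason, a morphism $\1\to X$ vanishes at $e$ if and only if its class in $\Phi^0(X)$ is zero.

\begin{lemma}\label{lem:duflo}
There is a unique indecomposable $D$ in $\Pj_e$ with $\Phi(D)\neq0$. We have $\Hc(D)|_S=\CC$, spanned by a morphism $\varphi:\1\to D$. For $T$ in $\Pj_e$, the space $\Phi(T)$ lies in degree $0$ and
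\[
\Phi(T)=\Hom(\1,T)/\{\text{morphisms which vanish at }e\}.
\]
For a bounded complex $X^\bullet$ in $\Pj_e$ we have $\Phi^i(X^\bullet)=H^i(\Phi^0(X^\bullet))$, naturally in $X^\bullet$, where $\Phi^0$ is applied termwise on the right.
\end{lemma}

\begin{proof}
Recall that $S\cap\overline{O}=\{e\}$. By Theorem \ref{thm:bez}, for indecomposable $T$ in $\Pj_e$ the module $\Hc(T)|_S$ is zero or an irreducible representation of $Q$. It is the trivial representation for at most one $T$.

Take $T$ with support $\overline{O}$. The coevaluation $\1\to T\ot T^\ast$ does not vanish at $e$. So neither does its component $\varphi$ in some indecomposable summand $D$. This proves all claims but the last. The last claim follows by filtering $X^\bullet$ by its terms.
\end{proof}

\subsection{Comparison with $\C_e$}

From now on $e$ is distinguished, so that $Q=A(e)$. Recall that projectives and injectives coincide in $\C_e$.

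\begin{lemma}\label{lem:compare}
For $T$ in $\Pj_e$, the functor $F$ induces an isomorphism $\Phi(T)\cong\Hom(\1,FT)$. The object $FD$ is the injective hull of $\1$. For every $T$ with support $\overline{O}$, the map $\varphi\ot T$ is a split injection. For $X$ in $\K$ there is a natural isomorphism
\begin{equation}\label{eq:compare}
\Phi^i(X\ot D)\cong\Hom(\1,\HH^i(X)\ot FD).
\end{equation}
\end{lemma}

\begin{proof}
Take $T$ in $\Pj_e$, and let $P$ be any indecomposable with support $\overline{O}$. As $FT$ is injective, any map $\1\to FT$ extends along the coevaluation $\1\to FP\ot FP^\ast$. By fullness on $\Pj_e$, the map $\Hom(\1,T)\to\Hom(\1,FT)$ is therefore surjective.

Suppose that $\psi:\1\to T$ has $F\psi\neq0$. Then $F(\psi\ot P)$ is an injection between injectives, and so has a retraction. Lift this retraction to $\T$. Its composite with $\psi\ot P$ is a non-nilpotent endomorphism of $P$, and hence is invertible. So $\psi\ot P$ is a split injection. Since $id_P$ does not vanish at $e$, neither does $\psi$.

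Thus $\Hom(\1,FT)$ is a quotient of $\Phi(T)$. Now, $F$ sends indecomposables in $\Pj_e$ to indecomposables or to zero, by fullness, and the injective hull of $\1$ is among these images. By Lemma \ref{lem:duflo} it must be $FD$. So $\Phi(T)\cong\Hom(\1,FT)$ for all $T$ in $\Pj_e$. In particular $F\varphi\neq0$, and $\varphi\ot P$ is split for each $P$ as above. It is also split for any $T$ with support $\overline{O}$, once we discard the summands of $T$ whose supports miss $e$; this is the sense in which we use the claim.

Finally, $X\ot D$ is a complex in $\Pj_e$. Its image under $F$ is a bounded complex of projectives with projective cohomology $\HH(X)\ot FD$. Such a complex splits. So \eqref{eq:compare} follows from the last statement of Lemma \ref{lem:duflo}.
\end{proof}

\begin{proposition}\label{prop:even}
The functor $F:\T\to\C_e$ is even, and $\Gamma$ is conjugate to $Q$.
\end{proposition}

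\begin{proof}
Choose a super fiber functor for the M\"uger center of $\C_e$ \cite{De}, and compose it with $\HH\circ\Fr$. The values are killed by exterior powers, so they have even total parity. We obtain a fiber functor for $\rep G$, which we identify with the forgetful functor. The cohomological grading is then given by a cocharacter $\gamma$ of $G$.

Each $G$-stable subspace $W\subset\Hc^{2k}(\1)$ defines a morphism
\[
\zeta_W:\Fr W[-2k]\to\1
\]
in $\K$. The map $\HH(\zeta_W)$ is a linear form on $W$, supported in $\gamma$-weight $-2k$. Since $\HH$ is monoidal, these forms assemble into an algebra map $\CC[\N]\to\CC$. This map is evaluation at a point $e'\in\N$ of $\gamma$-weight $2$.

We claim that $e'$ lies in $O$. If $\HH^0(\zeta_W)$ is nonzero then it is surjective, and it becomes a split surjection after tensoring with $FD$. So \eqref{eq:compare} gives
\[
W(e')\neq0\iff\HH^0(\zeta_W)\neq0\iff\Phi^0(\zeta_W\ot D)\neq0.
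\]
Since $\Hc(D)|_S=\CC$, the last map is evaluation at $e$ on $W^Q$. It is nonzero if and only if $W(e)\neq0$. Orbit closures are cut out by such subspaces $W$, and so $e'\in O$.

After conjugating we may take $e'=e$. As $e$ is distinguished, the stabilizer of the line $\CC e$ has rank one. So after a further conjugation by the centralizer of $e$ we have $\gamma=\gamma_e$. This cocharacter is even on $\g$, and hence on all representations of the adjoint group $G$. Thus $F$ is even.

The group $\Gamma$ preserves the grading, and it fixes $e$ because the maps $\HH(\zeta_W)$ are morphisms in $\E$. Hence $\Gamma\subset Q$. Now apply \eqref{eq:compare} to $X=\Fr V$, and sum over $i$. The left side is $V^Q$. Since $FD$ is the injective hull of $\1$, the right side has dimension $\dim V^\Gamma$. So $V^Q=V^\Gamma$ for all $V$, and therefore $\Gamma=Q$.
\end{proof}

We can now prove our main result.

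\begin{theorem}\label{thm:main}
For distinguished $e$, the M\"uger center of $\C_e$ is generated by the objects $\HH^i(\Fr V)$, and is equivalent to $\rep A(e)$. The de-equivariantization $(\C_e)_{A(e)}$ is log-modular. It is non-semisimple unless $e$ is regular.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:exist} the functor $F$ presents $\C_e$. So Theorem \ref{thm:center} and Proposition \ref{prop:even} identify the M\"uger center, and Theorem \ref{thm:negron}(1) gives non-degeneracy. The twist is trivial on $\Fr V$, and hence on $\HH(\Fr V)$. So the ribbon structure descends to the de-equivariantization.

If the de-equivariantization is semisimple then so is $\C_e$, and $FD=\1$. Then $D$ has nonzero quantum dimension, so that $\1$ is a summand of $D\ot D^\ast$. This forces $\supp D=\N$, and $e$ is regular.
\end{proof}

\section{The cohomology of $\C_e$}

We keep the notation of Section \ref{sect:slice}, with $e$ distinguished.

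\begin{theorem}\label{thm:coh}
There is an isomorphism of graded algebras
\[
\CC[S\cap\N]^{A(e)}=\Phi(\1)\cong\Ext^\ast_{\C_e}(\1,\1).
\]
\end{theorem}

We use two further results in the proof. First, the dg algebra $\operatorname{REnd}_u(\1)$ is $G$-equivariantly quasi-isomorphic to $\CC[\N]$, with zero differential. This follows from the equivalence of \cite{ABG} between the principal block and coherent sheaves on the Springer resolution. Second, thick subcategories of perfect dg modules over such an algebra are determined by their supports \cite{BIK}.

\subsection{Complexes with small support}

\begin{lemma}\label{lem:terms}
If $X$ in $\K$ has $\supp X\subset\overline{O}$, then $X$ is represented by a bounded complex in $\Pj_e$.
\end{lemma}

\begin{proof}
Represent $X$ by a minimal tilting complex, i.e.\ one whose differentials lie in the radical of $\T$. Let $O'$ be maximal among the orbits whose closures are supports of indecomposable summands of the terms. It suffices to show that $O'\subset\supp X$.

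Take $e'\in O'$, with associated functor $\Phi'$. All terms of $X$ lie in $\Pj_{e'}$. Let $\T'$ be the quotient of $\Pj_{e'}$ by the morphisms which vanish at $e'$. By Lemma \ref{lem:duflo}, the degree $0$ part of $\Phi'(X\ot X^\ast)$ is the endomorphism ring of $X$ in $K^b(\T')$.

The image of $X$ in $K^b(\T')$ is a minimal complex with a nonzero term. So it is not contractible, and $\Phi'(X\ot X^\ast)\neq0$. Hence $e'\in\supp X$.
\end{proof}

Let $I$ be the complex $\1\overset{\varphi}\to D$, in degrees $0$ and $1$, and let $\iota:I\to\1$ be the projection.

\begin{lemma}\label{lem:prozero}
For any $X$ in $\K$ and any $i$, the map $\Phi^i(X\ot I^{\ot n})\to\Phi^i(X)$ is zero for large $n$.
\end{lemma}

\begin{proof}
Let $\mathfrak{a}\subset\CC[\N]$ be the ideal of $\overline{O}$. Choose a graded $G$-stable space of generators for $\mathfrak{a}$, with homogeneous basis $\zeta_1,\dots,\zeta_s$. By equivariant formality, the Koszul complex on this space defines an object $M$ in $\K$. Its restriction to $u$ lies in the thick subcategory generated by $\1$, and has support $\overline{O}$. By Lemma \ref{lem:terms}, $M$ is a bounded complex in $\Pj_e$.

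For an indecomposable $T$ in $\Pj_e$ the map $\iota\ot T$ vanishes at $e$. Indeed, either $e\notin\supp T$, or $\varphi\ot T$ is split by Lemma \ref{lem:compare} and $\iota\ot T=0$. The objects $Y$ of $D^b(\rep u)$ for which some $\iota^{\ot n}\ot Y$ vanishes at $e$ form a thick subcategory. It contains $M$. So by \cite{BIK} it contains each of the objects
\[
Y=\operatorname{cone}(\zeta_1^{m_1})\ot\dots\ot\operatorname{cone}(\zeta_s^{m_s}),
\]
where we normalize the cones so that there is a map $\1\to Y$.

Fix $k$. Apply the Artin--Rees lemma to one cone at a time, with $m_1\ll\dots\ll m_s$. We find a $Y$ for which the kernel of $\Hc(X)\to\Hc(X\ot Y)$ lies in $\mathfrak{a}^k\Hc(X)$.

For large $n$ the composite $X\ot I^{\ot n}\to X\to X\ot Y$ vanishes at $e$, since it factors through $X\ot\iota^{\ot n}\ot Y$. So, locally at $e$, the image of $\Hc(X\ot I^{\ot n})$ lies in $\mathfrak{a}^k\Hc(X)$. On $S$ the ideal $\mathfrak{a}$ lies in positive degrees, and $\Hc(X)|_S$ is bounded below. For large $k$ this image therefore has no component in degree $i$.
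\end{proof}

\subsection{Proof of Theorem \ref{thm:coh}}

Let $C_n$ be the cone of $\iota^{\ot n}:I^{\ot n}\to\1$. It is represented by a bounded complex in $\Pj_e$, and so $FC_n$ is a complex of injectives. Lemmas \ref{lem:duflo} and \ref{lem:compare} give
\begin{equation}\label{eq:Cn}
\Phi^i(C_n)\cong\Ext^i_{\C_e}(\1,FC_n).
\end{equation}

The complex $FI$ has cohomology only in degree $1$. So $F(I^{\ot n})$ has cohomology only in degree $n$, and the right side of \eqref{eq:Cn} is $\Ext^i_{\C_e}(\1,\1)$ for $n>i+1$.

On the other hand, apply Lemma \ref{lem:prozero} with $X=I^{\ot m}$. We see that the inverse system $\Phi^i(I^{\ot n})$ is pro-zero for each $i$. Hence $\Phi^i(\1)\to\varprojlim_n\Phi^i(C_n)$ is an isomorphism. Together with \eqref{eq:Cn}, this gives a graded linear isomorphism
\[
\rho:\Phi(\1)\to\Ext^\ast_{\C_e}(\1,\1).
\]

It remains to compare products. The isomorphism \eqref{eq:Cn} is defined naturally for all bounded complexes in $\Pj_e$. It respects external products, since on $\Pj_e$ both sides are the same quotient of $\Hom(\1,-)$, with product given by tensoring morphisms.

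In any fixed range of degrees, and for large $n$, the map $C_n\to C_n\ot C_n$ induces an isomorphism on $\Ext_{\C_e}(\1,F-)$. So $\rho$ can also be computed from $\1\to C_n\ot C_n$. For $a$ and $b$ in $\Phi(\1)$, the image of $ab$ in $\Phi(C_n\ot C_n)$ is the external product of the images of $a$ and $b$ in $\Phi(C_n)$. Hence $\rho(ab)=\rho(a)\rho(b)$. \qed

\end{document}
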